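\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage{mathtools,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Gm}{\mathbb{G}_m}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
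\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lag}{Lag}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Com}{Com}

\title{Good reduction and twistor spaces of twisted abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the twisted derived category of an abelian variety with good reduction has potentially good reduction, for every Brauer class and in every characteristic.
The model is in general noncommutative, but its special fibre is again a twisted abelian variety, and every derived equivalence extends to the models.
Over an arbitrary base we obtain projective twistor spaces which compactify Brauer groups of abelian varieties.
In particular, all twisted supersingular abelian varieties of dimension $g\geq2$ lie on one connected projective twistor space of dimension $g(g-1)$.
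This gives the higher-dimensional twistor picture suggested in \cite{JLL26}.
\end{abstract}

\maketitle

\section{Introduction}

Derived equivalences between abelian varieties are compatible with reduction.
Let $R$ be a complete discrete valuation ring with fraction field $F$ and algebraically closed residue field $k$.
For abelian schemes $X$ and $Y$ over $R$, the theorem of Orlov and Polishchuk \cite{Orl02,Pol96} and the N\'eron mapping property give
\[
D^b(X_{\overline F})\simeq D^b(Y_{\overline F})
\quad\Longrightarrow\quad
D^b(X_k)\simeq D^b(Y_k).
\]
Li, Lu, and Tang \cite{LLT26} study the twisted analogue for Brauer classes of invertible order.
Such classes extend over $R$ after a finite base change.
When $\operatorname{char}(k)=p$ divides the order, two difficulties appear.
\begin{enumerate}
\item A class $\alpha\in\Br(X_F)$ may stay ramified along $X_k$ over every finite extension of $R$; see \cite{BN23} for such wild classes. The pair $(X_F,\alpha)$ then has no reduction in the usual sense.
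\item The Brauer group of a supersingular abelian variety of dimension $g$ is an affine group of dimension $g(g-1)/2$ \cite{Yan24,GSY25}. The resulting families of twisted varieties have no limits at infinity.
\end{enumerate}

For surfaces, the families in (ii) are the twistor lines of Bragg--Lieblich \cite{BL18} and Li--Zou \cite{LZ26}.
Jiang, Li, and Lu \cite{JLL26} proved that all supersingular abelian varieties of a given dimension $g\geq2$ are derived isogenous, and suggested that there should be a twistor geometry for every $g$.
We show that both difficulties disappear once noncommutative models are allowed.

\begin{definition}\label{def:order}
Let $X$ be an abelian scheme over $S$.
A \emph{smooth order} on $X$ is a finite locally free $\cO_X$-algebra $\Lambda$ such that, at every geometric point $s$ of $S$,
\[
\Lambda_s\cong\pi_*\cA
\]
for an isogeny $\pi:X'\to X_s$ and an Azumaya algebra $\cA$ on $X'$.
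We call $(X',[\cA])$ the \emph{fibre} of $\Lambda$ at $s$.
The order is \emph{homogeneous} if $[n]^*\Lambda$ is pulled back from $S$ for some $n\geq1$.
\end{definition}

The category $\Perf(X,\Lambda)$ of perfect complexes of $\Lambda$-modules is smooth and proper over $S$, with geometric fibres $D^b(X',[\cA])$; see Lemma~\ref{lem:smooth}.
The degree of $\pi$ is allowed to jump.

\begin{theorem}\label{thm:reduction}
Let $X$ be an abelian scheme over $R$, and let $\alpha\in\Br(X_F)$.
After a finite extension of $R$, there is a homogeneous smooth order $\Lambda$ on $X$ whose generic fibre is an Azumaya algebra of class $\alpha$.
In particular, $D^b(X_F,\alpha)$ has potentially good reduction.

The special fibre $(X',\alpha')$ of $\Lambda$ depends only on $\alpha$.
The isogeny $X'\to X_k$ is purely inseparable of square degree.
It is an isomorphism if and only if $\alpha$ extends to $X$ after a finite extension of $R$.
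\end{theorem}

We call $(X',\alpha')$ the \emph{reduction} of $(X_F,\alpha)$.
The next result shows that the model depends only on the derived category.

\begin{theorem}\label{thm:extension}
Let $\Lambda$ and $\Lambda'$ be homogeneous smooth orders on abelian schemes $X$ and $Y$ over $R$.
After a finite extension of $R$, any given equivalence between the geometric generic fibres extends to an $R$-linear equivalence
\[
\Perf(X,\Lambda)\simeq\Perf(Y,\Lambda').
\]
In particular, if $(X_F,\alpha)$ and $(Y_F,\beta)$ have reductions $(X',\alpha')$ and $(Y',\beta')$, then
\[
D^b(X_{\overline F},\alpha)\simeq D^b(Y_{\overline F},\beta)
\quad\Longrightarrow\quad
D^b(X',\alpha')\simeq D^b(Y',\beta').
\]
\end{theorem}

We now let the base be arbitrary.
A finite locally free subgroup scheme
\[
G\subset X[n]\times\widehat X[n]
\]
is \emph{Lagrangian} if it has the same order as $X[n]$ and the quadratic form $(h,\chi)\mapsto\chi(h)$ is trivial on it.
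These subgroups form a projective $S$-scheme $\Lag_n(X)$.
Over an algebraically closed field, $G$ is the same as a subgroup scheme $I\subset X[n]$ with an alternating pairing.
We call $G$ \emph{admissible} if this pairing is the commutator of a projective representation of $I$.
This is automatic outside characteristic two.
The representation defines a Brauer class $\alpha_G$ on $X_G=X/I$.
As $n$ varies, every class in $\Br(X)$ occurs, with $I=X[n]$.

\begin{theorem}\label{thm:twistor}
Let $X$ be an abelian scheme over a noetherian separated scheme $S$.
\begin{enumerate}
\item The admissible subgroups form a closed subset $\Tw_n(X)\subset\Lag_n(X)$.
\item There are a projective surjection $T\to\Tw_n(X)$, given by an alteration of each irreducible component, and a homogeneous smooth order on $X_T$ whose fibre at a geometric point above $G$ is $(X_G,\alpha_G)$.
\item On a geometric fibre of $\Tw_n(X)\to S$, each equivalence class of categories $D^b(X_G,\alpha_G)$ occurs for only finitely many $G$.
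\end{enumerate}
\end{theorem}

We give $\Tw_n(X)$ its reduced structure and call it the \emph{twistor space} of level $n$.
It makes Theorem~\ref{thm:reduction} explicit: the reduction of $(X_F,\alpha)$ is found by taking the flat limit of the corresponding subgroup $G$ (Proposition~\ref{prop:valuative}).
In the supersingular case one twistor space contains all twisted varieties.

\begin{theorem}\label{thm:supersingular}
Let $E$ be a supersingular elliptic curve over an algebraically closed field $k$ of characteristic $p>0$, and let $g\geq2$.
For a suitable power $n$ of $p$, there is a connected component $\Tw^0$ of $\Tw_n(E^g)$ with the following properties.
\begin{enumerate}
\item The pairs $(X_G,\alpha_G)$ with $G\in\Tw^0(k)$ are exactly the twisted supersingular abelian varieties of dimension $g$.
\item The dimension of $\Tw^0$ is $g(g-1)$.
\item For each supersingular $Y$ of dimension $g$, there is an affine space of dimension $g(g-1)/2$, mapping injectively to $\Tw^0$, whose points give precisely the pairs $(Y,\beta)$ with $\beta\in\Br(Y)$.
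\end{enumerate}
\end{theorem}

The main idea is to replace a Brauer class by an action of $X[n]$ on a matrix algebra, and to take an order which is maximal among the $X[n]$-stable ones.
Over an algebraically closed valued field, the reduction of such an order has no nontrivial stable ideals.
It is therefore induced from a subgroup scheme $I$, and $X'=X_k/I$.

\subsection*{History and AI disclosure}
The closest earlier construction is the quantization of symplectic varieties in characteristic $p>2$ by Bezrukavnikov--Kaledin \cite{BK08}, extended over $\mathbb P^1$ in \cite{BKTV22}.
It concerns a line of $p$-torsion classes attached to a symplectic form; compare \S\ref{ex:line}.
For orders prime to $p$, the description of Brauer classes by projective representations is in \cite{Ber72,Bri13}.
Proposition~\ref{prop:structure} is a form of known results on Hopf actions and module categories \cite{SVO06,Gel15}, and we include a direct proof.
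The module $Z(B)$ of \S\ref{ss:centre} is Davydov's full centre \cite{Dav10}.
Lemma~\ref{lem:sheaf} is due to Orlov \cite{Orl02} in the untwisted case.
This paper was written by an AI model, taking \cite{JLL26} as its starting point.

\section{Preliminaries and notation}

\subsection{}
Modules are right modules.
For an Azumaya algebra $\cA$ on a variety $Z$, we identify $\cA$-modules with $[\cA]$-twisted sheaves.
Cohomology of $\mu_m$ is taken in the flat topology.
Equivalences are exact and linear over the base.
Over a field they are of Fourier--Mukai type by \cite[Theorem~1.1]{CS07}.
An \emph{alteration} is a projective, surjective, generically finite morphism of integral schemes.

\subsection{}
We use the fibrewise criterion for projectivity: if a coherent algebra and a coherent module over it are both flat over a noetherian base, and the module is locally projective on every geometric fibre, then it is locally projective.

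\begin{lemma}\label{lem:smooth}
Let $\Lambda$ be a smooth order on $X/S$, with $S$ noetherian.
Then $\Perf(X,\Lambda)$ is smooth and proper over $S$.
\end{lemma}

\begin{proof}
We may assume that $S$ is affine.
Tensoring a generator of $\Perf(X)$ with $\Lambda$ gives a generator of $\Perf(X,\Lambda)$, compatibly with base change and exterior products.
Since $X$ is proper and flat and $\Lambda$ is locally free, all morphism complexes are perfect over $S$.

It remains to show that the diagonal bimodule is perfect over $\Lambda^{\mathrm{op}}\boxtimes\Lambda$.
On a geometric fibre, this algebra is Azumaya over the smooth variety $X'\times X'$, of dimension $2g$ say.
Hence the $2g$-th syzygy in a local free resolution of the diagonal is $S$-flat and fibrewise projective.
It is therefore projective.
\end{proof}

The same argument shows that every coherent $\Lambda$-module is perfect when $S=\Spec R$.

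\subsection{}\label{ss:simple}
Let $H$ be a finite locally free commutative group scheme over $S$, with Cartier dual $H^D$.
A representation of $H$ is the same as a module over $\cO(H^D)$.
An \emph{$H$-algebra} is a locally free $\cO_S$-algebra $B$ of finite positive rank on which $H$ acts by algebra automorphisms.
We say that $B$ is \emph{$H$-simple} if no geometric fibre has a nonzero proper $H$-stable two-sided ideal.
Such ideals form closed subschemes of Grassmannians, so $H$-simplicity is an open condition on $S$.

For a finite locally free subgroup scheme $I\subset H$ and an $I$-algebra $C$, set
\[
\Ind_I^H C=\{f:H\to C \mid f(x+i)=i(f(x))\},
\qquad (hf)(x)=f(x+h).
\]
This is the algebra of sections of the $H$-equivariant bundle on $H/I$ with fibre $C$.
Induction is transitive and commutes with base change.

\subsection{}\label{ss:descent}
Let $H=X[n]$, so that $H^D=\widehat X[n]$.
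For an $H$-algebra $B$, we denote by $\Lambda(B)$ the descent of $\cO_X\otimes B$ along the $H$-torsor $[n]:X\to X$.
Thus $\Lambda(B)$-modules are $H$-equivariant $(\cO_X\otimes B)$-modules.

Every homogeneous smooth order has this form, because a descent datum on $\cO_X\otimes B$ is constant along $X$.
Moreover, $B$ is then $H$-simple.
Indeed, a stable ideal in a geometric fibre gives an ideal of $\pi_*\cA$ which is a subbundle, and the generic stalk of $\pi_*\cA$ is a simple algebra.

For a $T$-point $z=(x,\xi)$ of $X\times\widehat X$, let $\Psi_z$ be the following exact autoequivalence of $\Lambda(B)_T$-modules.
Pull back the equivariant module by translation by $x$, and tensor its descent with the line bundle $\xi$.
The functors $\Psi_z\Psi_{z'}$ and $\Psi_{z+z'}$ differ by a line bundle on $T$.

\subsection{}\label{ss:lagrangian}
Let the base be an algebraically closed field.
For $I\subset H$ and an alternating bimultiplicative pairing $e:I\times I\to\Gm$, set
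\[
G(I,e)=\{(h,\chi)\in I\times H^D \mid \chi|_I=e(\,\cdot\,,h)\}.
\]
This is an extension of $I$ by $(H/I)^D$, and it is Lagrangian.
Conversely, let $G$ be Lagrangian with image $I$ in $H$.
Polarizing the quadratic form gives $G\cap H^D\subset(H/I)^D$, and equality holds by comparing orders.
Hence $G=G(I,e)$ for a unique $e$.

A homomorphism $\rho:I\to\PGL(W)$ determines a central extension $\widetilde I$ of $I$ by $\Gm$.
Its \emph{commutator} $e$ is defined by
\begin{equation}\label{eq:commutator}
\rho(i)(u_h)=e(i,h)\,u_h,
\end{equation}
where $u_h\in\operatorname{GL}(W)$ lifts $\rho(h)$ and $\rho(i)$ acts by conjugation.
Every central extension arises from some $\rho$ with $\dim W=|I|$: take the weight one part of $\cO(\widetilde I)$.

Outside characteristic two, every alternating pairing is a commutator.
On the part of $I$ of odd order, use the cocycle $e^{1/2}$.
The $2$-primary part is a sum of constant cyclic groups with generators $x_i$.
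There use the bimultiplicative cocycle sending $(x_i,x_j)$ to $e(x_i,x_j)$ for $i<j$ and to $1$ otherwise.

Suppose that $H=X[n]$.
Then $\cO_X\otimes\End W$ descends to an Azumaya algebra $\cA_\rho$ on $X/I$, and
\begin{equation}\label{eq:induced}
\Lambda(\Ind_I^H\End W)=\pi_*\cA_\rho,
\qquad \pi:X/I\longrightarrow X/H=X.
\end{equation}
The class $\alpha_G=[\cA_\rho]$ depends only on $G=G(I,e)$.
Indeed, if $W$ and $W'$ have the same commutator, the central extension attached to $W^\vee\otimes W'$ is commutative.
It splits because $\operatorname{Ext}^1(I,\Gm)=0$.

\section{Equivariant algebras and twisted abelian varieties}

In this section $k$ is an algebraically closed field of arbitrary characteristic.

\subsection{}
We first describe the $H$-simple algebras.

\begin{proposition}\label{prop:structure}
The $H$-simple algebras over $k$ are the algebras $\Ind_I^H\End W$.
An $H$-algebra without nonzero nilpotent $H$-stable ideals is a product of $H$-simple algebras.
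\end{proposition}

\begin{proof}
The algebra $\Ind_I^H\End W$ is Azumaya over $H/I$.
Its stable ideals therefore correspond to stable closed subschemes of $H/I$, so it is $H$-simple.

Let $B$ be any $H$-algebra, and let $\mathfrak m$ be a maximal two-sided ideal, with $B/\mathfrak m=\End W$.
Let $I$ be the stabilizer of $\mathfrak m$ in the Grassmannian of quotients of $B$.
The orbit map embeds $Z=H/I$ as a closed subscheme of this Grassmannian.
The tautological quotient over $Z$ is an equivariant surjection of algebras
\[
B\otimes\cO(Z)\longrightarrow A=\Ind_I^H\End W.
\]
We claim that $B\to A$ is already surjective.

Write $Z=\coprod Z_j$ with $Z_j$ local, and $A=\prod A_j$ accordingly.
The closed points of the $Z_j$ correspond to distinct maximal ideals $\mathfrak m_j$ of $B$.
Choose a semisimple subalgebra of $B$ complementary to the radical, and let $S_j$ be its matrix factor corresponding to $\mathfrak m_j$.
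The unit of $S_j$ maps to an idempotent of $A_i$ congruent to $\delta_{ij}$ modulo a nilpotent ideal, and hence equal to $\delta_{ij}$.
Thus the image of $B$ is a product $\prod B_j$ with
\[
S_j\subset B_j\subset A_j=S_j\otimes\cO(Z_j).
\]
It follows that $B_j=S_j\otimes C_j$ for a subalgebra $C_j\subset\cO(Z_j)$.
The tautological quotient over $Z_j$ is then defined over $C_j$.
So the closed immersion of $Z_j$ into the Grassmannian factors through $\Spec C_j$.
This forces $C_j=\cO(Z_j)$ and proves the claim.

The kernel of $B\to A$ is thus a maximal stable ideal contained in $\mathfrak m$.
As $\mathfrak m$ varies, the intersection of these kernels is stable and nilpotent.
If it vanishes, the Chinese remainder theorem expresses $B$ as a product of induced algebras.
\end{proof}

By \eqref{eq:induced}, the algebra $\Lambda(B)$ is a homogeneous smooth order whenever $B$ is $X[n]$-simple, over any base.

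\subsection{}
We next show that every Brauer class comes from an $X[n]$-algebra.

\begin{lemma}\label{lem:brauer}
Let $X$ be an abelian variety over $k$, and let $\alpha\in\Br(X)$ be killed by $m$.
Then $\alpha=[\Lambda(\End W)]$ for a projective representation $W$ of $X[m^2]$.
\end{lemma}

\begin{proof}
Lift $\alpha$ to $a\in H^2(X,\mu_m)$.
For any integer $N$, the map $[N]^*$ acts on this group as multiplication by $N^2$.
This is classical away from the characteristic, and is proved in \cite[\S1.3]{GSY25} for the $p$-primary part.
Hence $[m]^*a=0$, and there is an $[m]^*a$-twisted line bundle $\mathcal L$ with $\mathcal L^{\otimes m}$ trivial.

Then $\cE=[m]_*\mathcal L$ is an $a$-twisted vector bundle.
By base change,
\[
[m]^*\cE\cong\mathcal L\otimes p_{1*}\mathcal M
\]
for an ordinary line bundle $\mathcal M$ on $X\times X[m]$ with $\mathcal M^{\otimes m}$ trivial.
The map $X[m]\to\Pic_X$ defined by $\mathcal M$ lands in $\widehat X[m]$, which is killed by $[m]^*$.
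Therefore $([m]\times1)^*\mathcal M$ is trivial, and $[m^2]^*\mathcal End(\cE)$ is a constant algebra $\cO_X\otimes\End W$.
Its descent datum is the required action of $X[m^2]$.
\end{proof}

\subsection{}\label{ss:centre}
For an $H$-algebra $B$ over any ring, let $h$ be the universal point of $H$, and set
\[
Z(B)=\{u\in B\otimes\cO(H)\mid ub=h(b)u\ \text{ for all }b\in B\}.
\]
Since $H$ is commutative, its action on the factor $B$ preserves this $\cO(H)$-module.
Thus $Z(B)$ is a module over $\cO(H\times H^D)$.

\begin{lemma}\label{lem:centre}
Let $B=\Ind_I^H\End W$ over $k$, and let $e$ be the commutator of $W$.
Then $Z(B)$ has dimension $|H|$, and its annihilator is the ideal of $G(I,e)$.
\end{lemma}

\begin{proof}
First take $b=f$ in the centre $\cO(H/I)$ of $B$.
The functions $f(x+h)-f(x)$ generate the ideal of $H/I\times I$ in $H/I\times H$.
So $Z(B)$ is killed by the ideal $\mathfrak a\subset\cO(H)$ of $I$.
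The annihilator of the augmentation ideal in the Hopf algebra $\cO(H/I)$ is one-dimensional, and $H\to H/I$ is flat.
Hence the annihilator of $\mathfrak a$ in $\cO(H)$ is isomorphic to $\cO(I)$.
We may therefore compute $Z(B)$ inside $B\otimes\cO(I)$.

An element of $B\otimes\cO(I)$ is a function $u(x,h)$ on $H\times I$ with values in $\End W$, satisfying $u(x+i,h)=\rho(i)(u(x,h))$.
The condition defining $Z(B)$ becomes
\[
u(x,h)f(x)=\rho(h)(f(x))\,u(x,h)\qquad(f\in B).
\]
Choose a morphism of schemes $h\mapsto u_h$ lifting $\rho$ to $\operatorname{GL}(W)$.
The functions $f\in B$ generate $\cO(H)\otimes\End W$ over $\cO(H)$.
So the condition says that $u(x,h)=c(x,h)u_h$ for a scalar function $c$.
By \eqref{eq:commutator},
\[
Z(B)\cong\{c\in\cO(H\times I)\mid c(x+i,h)=e(i,h)\,c(x,h)\}.
\]
After the faithfully flat base change $G(I,e)\to I$, the character $e(\,\cdot\,,h)$ extends to a character $\chi$ of $H$, and this module becomes $\chi\cdot\cO(H/I)$.
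It is free of rank $|H/I|$, and its annihilator is the ideal of the coset $\chi+(H/I)^D$.
Both assertions follow by descent.
\end{proof}

In particular, $G(I,e)$ depends only on $B$. We denote it by $G(B)$.

\subsection{}\label{ss:olsson}
Let $\cG$ be a $\Gm$-gerbe over a smooth projective variety $Z$.
The isomorphism classes of its automorphisms form a group algebraic space $\Aut_\cG$, which is an extension of a subgroup of $\Aut_Z$ by $\Pic_Z$.
By a theorem of Olsson \cite[Theorems~1.7 and~1.9]{Ols25}, conjugation by the kernel of a twisted derived equivalence induces an isomorphism between the identity components $\Aut^0_\cG$ on the two sides.

\begin{proposition}\label{prop:aut}
Let $B$ be an $X[n]$-simple algebra with $G=G(B)$, and let $\cG$ be the gerbe of $\alpha_G$.
The functors $\Psi_z$ define an isogeny
\[
X\times\widehat X\longrightarrow(\Aut^0_\cG)_{\mathrm{red}}
\]
whose kernel is $G$, up to the automorphism $(1,-1)$ of $X\times\widehat X$.
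\end{proposition}

\begin{proof}
Write $H=X[n]$ and $B=\Ind_I^H\End W$, so that $\cG=[X/\widetilde I]$.
The functor $\Psi_{(x,\xi)}$ is induced by translation by $x$ on $\cG$ and by the line bundle $\pi^*\xi$.
It lies in $\Pic_{X/I}\subset\Aut_\cG$ exactly when $x\in I$.

For $x\in I$, conjugation by a lift of $x$ multiplies the identity map of $\widetilde I$ by the character $e(x,\,\cdot\,)$.
So translation by $x$ is given by the line bundle $e(\,\cdot\,,x)^{\pm1}\in I^D\subset\Pic_{X/I}$.
The inverse image of $I^D$ under $\pi^*$ is $H^D$, and $\pi^*:H^D\to I^D$ is restriction of characters.
This computes the kernel.
Since $\dim\Aut^0_\cG\leq2\dim X$, the map is an isogeny.
\end{proof}

\section{Proof of Theorem \ref{thm:reduction}}

\subsection{}
Let $V$ be a valuation ring of arbitrary rank with algebraically closed fraction field $K$, maximal ideal $\mathfrak n$, and residue field $\kappa$.
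Finitely generated torsion-free $V$-modules are free.
A \emph{lattice} in a $K$-vector space is a finitely generated $V$-submodule which spans it.
An \emph{order} in a $K$-algebra is a lattice which is a subring.
Let $H$ be a finite locally free commutative group scheme over $V$.

\begin{lemma}\label{lem:maximal}
Suppose that $H_K$ acts on the algebra $M_r(K)$.
Then $M_r(K)$ contains an $H$-simple order $B$, and $B_\kappa$ has no nontrivial central idempotent.
\end{lemma}

\begin{proof}
We may assume that $V\neq K$.
A basis of $\cO(H^D)$ acts on $M_r(K)$ by operators $T_1,\dots,T_m$, and a lattice is $H$-stable exactly when they preserve it.
Applying $\cO(H^D)$ to any lattice gives a stable lattice $M_0$.
If $c\neq0$ satisfies $cM_0M_0\subset M_0$, then $B_0=V+cM_0$ is a stable order.

\emph{Step 1. There is a maximal stable order.}
Fix $r$ and $m$, and consider the following assertion: if $m$ linear operators on $M_r(K)$ preserve some order, then among the orders they preserve there is a maximal one.
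Lattices are given by bases, so this is a first-order sentence about valued fields.
The theory of algebraically closed nontrivially valued fields with given characteristic and residue characteristic is complete \cite{Rob56}.
It therefore suffices to prove the assertion when $K$ is spherically complete with value group $\mathbb R$.

In that case every norm on $M_r(K)$ has an orthonormal basis \cite[\S2.4.4]{BGR84}.
Stable orders are then the unit balls of the submultiplicative norms for which $1$ and all $T_j$ have norm at most one.
An order containing $B_0$ consists of elements integral over $V$, so it lies in the dual of $B_0$ for the trace form.
Hence, for a chain of stable orders containing $B_0$, the infimum of the corresponding norms is again a norm.
Its unit ball is a stable order containing the chain, and Zorn's lemma applies.

\emph{Step 2. If $B$ is a maximal stable order, then $B_\kappa$ has no nonzero nilpotent stable ideal.}
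Otherwise, after taking a power, there is a stable ideal $J\neq0$ with $J^2=0$.
Choose a basis $(b_i)$ of $B$ such that $b_1,\dots,b_s$ lift a basis of $J$, and let $M$ be their span.
For $i\leq s$, the following finitely many coordinates lie in $\mathfrak n$:
\begin{itemize}[leftmargin=*]
\item all coordinates of $b_ib_j$ with $j\leq s$;
\item the coordinates of index greater than $s$ of all $b_ib_j$, $b_jb_i$, and $T_jb_i$.
\end{itemize}
Since $V$ is a valuation ring and $K$ contains square roots, there is a nonzero $c\in\mathfrak n$ such that $c^2$ divides all of them.
Then $B+c^{-1}M$ is a stable order strictly containing $B$, a contradiction.

\emph{Step 3. Conclusion.}
The ring $V$ is henselian, so a central idempotent of $B_\kappa$ lifts to an idempotent $\varepsilon\in B$.
The direct summands $\varepsilon B(1-\varepsilon)$ and $(1-\varepsilon)B\varepsilon$ reduce to zero, and hence vanish.
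Thus $\varepsilon$ is central in $M_r(K)$, so it is $0$ or $1$.
By Step~2 and Proposition~\ref{prop:structure}, the algebra $B_\kappa$ is $H_\kappa$-simple.
By openness, $B$ is $H$-simple.
\end{proof}

\begin{proposition}\label{prop:valuative}
Every $H_K$-simple algebra $B_K$ extends to an $H$-simple algebra $B$ over $V$.
For any such extension, $G(B_\kappa)$ is the special fibre of the closure of $G(B_K)$ in $H\times H^D$.
\end{proposition}

\begin{proof}
Write $B_K=\Ind_{I_K}^{H_K}\End W$, and let $I$ be the closure of $I_K$ in $H$.
Lemma~\ref{lem:maximal} gives an $I$-simple order $C\subset\End W$.
Then $\Ind_I^HC$ is $H$-simple, by Proposition~\ref{prop:structure} and transitivity of induction.

Now let $B$ be any $H$-simple extension.
The module $Z(B)$ is the kernel of a map of finite free $V$-modules.
Hence it is a direct summand of $B\otimes\cO(H)$, and $Z(B)\otimes\kappa$ embeds in $Z(B_\kappa)$.
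By Lemma~\ref{lem:centre}, applied over $K$ and over $\kappa$, both have dimension $|H|$.
So they are equal.

Let $\overline G$ be the closure of $G(B_K)$.
Its ideal kills $Z(B)\subset Z(B_K)$, and therefore kills $Z(B_\kappa)$.
Lemma~\ref{lem:centre} gives $G(B_\kappa)\subset\overline G_\kappa$.
Both group schemes have order $|H|$, so they coincide.
\end{proof}

\subsection{Proof of Theorem \ref{thm:reduction}}
Let $V$ be the integral closure of $R$ in $K=\overline F$.
By Lemma~\ref{lem:brauer}, the class $\alpha_K$ comes from an action of $H_K$ on a matrix algebra, where $H=X[n]$ for some $n$.
Let $B$ be the order given by Lemma~\ref{lem:maximal}.
After a finite extension of $R$, the $H$-algebra $B$ is defined over $R$, and $\Lambda=\Lambda(B)$ has generic fibre of class $\alpha$.
This is the required order.

Write $B_k=\Ind_I^{H_k}\End W'$, so that $X'=X_k/I$.
As $B_k$ has no nontrivial central idempotent, the kernel $H_k/I$ of $\pi:X'\to X_k$ is connected.
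Comparing ranks gives $r^2=\deg(\pi)(\dim W')^2$.
Thus $\pi$ is purely inseparable of square degree.

For uniqueness, let $\Lambda_1$ and $\Lambda_2$ be any smooth orders whose generic fibres are Azumaya of class $\alpha$, with special fibres $(X_i',\alpha_i')$.
Let $\varpi$ be a uniformizer of $R$, and let $\Delta_i$ be the stalk of $\Lambda_i$ at the generic point of $X_k$.
After passing to matrix algebras over the $\Lambda_i$, the $\Delta_i$ are orders in the same central simple algebra.
The algebra $\Delta_i/\varpi$ is simple, with centre $k(X_i')$ and class $\alpha_i'$.

Put $M=\Delta_1\Delta_2$.
The module $M/\varpi$ over $\Delta_2/\varpi$ has the same dimension as that simple algebra, so it is free of rank one.
Hence $M=u\Delta_2$ for an invertible element $u$, and $\Delta_1\subset u\Delta_2u^{-1}$.
This inclusion is injective modulo $\varpi$, because $\Delta_1/\varpi$ is simple.
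Therefore $\Delta_1/\varpi\cong\Delta_2/\varpi$ over $k(X_k)$.
Now $X_i'$ is the normalization of $X_k$ in $k(X_i')$, and $\Br(X_i')$ injects into $\Br(k(X_i'))$.
It follows that $(X_1',\alpha_1')\cong(X_2',\alpha_2')$ over $X_k$.

Finally, if $\pi$ is an isomorphism, then $\Lambda$ is Azumaya and $\alpha$ extends.
Conversely, an extension of $\alpha$ to the projective scheme $X$ is represented by an Azumaya algebra, by Gabber's theorem.
This is a smooth order, so $\pi$ is an isomorphism by uniqueness.\qed

\section{Proof of Theorem \ref{thm:extension}}

\subsection{}
We first work over an algebraically closed field $k$.
Let $\Lambda(B)$ and $\Lambda(B')$ be homogeneous smooth orders on $X$ and $Y$, with fibres $(X_1,\alpha_1)$ and $(Y_1,\beta_1)$.
We regard bimodules as twisted sheaves on $X_1\times Y_1$.
Fix an abelian variety $L$ and isogenies
\[
u:L\longrightarrow X\times\widehat X,
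\qquad
v:L\longrightarrow Y\times\widehat Y,
\]
and let $g=\dim X=\dim Y$.
A point $l$ of $L$ acts on kernels by
\[
\Theta_l(\cS)=\Psi_{v(l)}\circ\cS\circ\Psi_{u(l)}^{-1}.
\]
This operation consists of translations and twists by line bundles, so it is exact on sheaves.
We call $\cS$ \emph{invariant} if $\Theta_l(\cS)\cong\cS$ for all $l\in L(k)$.

Write $\Phi_\cS$ for the functor with kernel $\cS$, and $\Phi_\cS^\dagger$ for its right adjoint, which has kernel $\cS^\vee[g]$.
Let $\cQ(\cS,\cS')$ be the kernel of $\Phi_\cS^\dagger\Phi_{\cS'}$.

\begin{lemma}\label{lem:invariant}
Let $\cS$ and $\cS'$ be invariant sheaves.
Then $\cQ(\cS,\cS')$ is a sheaf in degree zero.
It is flat over both factors of $X_1\times X_1$, and its support is a finite union of translates of the diagonal.
\end{lemma}

\begin{proof}
The complex $\cQ=\cQ(\cS,\cS')$ is preserved by conjugation by every $\Psi_z$.
So each cohomology sheaf $\mathcal H$ is preserved by lifts of all diagonal translations.
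It is also preserved by tensoring with $\delta^*\eta$, where $\eta\in\Pic^0(X_1)$ and $\delta(x,x')=x'-x$.

Let $C$ be a smooth connected projective curve mapping to the support of $\mathcal H$.
The twist is trivial on $C$, and $\mathcal H$ pulls back to a sheaf of positive rank $r$.
Taking determinants shows that $\delta^*\eta^{\otimes r}$ is trivial on $C$ for all $\eta$.
Thus $\delta$ is constant on $C$.
It follows that the support of $\cQ$ is a finite union of fibres of $\delta$.

By generic flatness and invariance, $\cS$ and $\cS'$ are flat over $X_1$.
The derived fibre of $\cQ[-g]$ at $(x,x')$ is therefore the complex
\begin{equation}\label{eq:fibre}
\RHom(\cS_{x'},\cS'_x)
\end{equation}
of morphisms between two twisted sheaves on $Y_1$.
Its cohomology lies in degrees $0,\dots,g$.
So $\cQ[-g]$ is locally a complex of free modules in these degrees, and it is exact outside codimension $g$.
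Since $X_1\times X_1$ is regular, it is exact in degrees less than $g$.
Flatness of $\cQ$ again follows from generic flatness and invariance.
\end{proof}

\begin{lemma}\label{lem:sheaf}
An invariant kernel $\cP$ of an equivalence is a shift of a sheaf.
\end{lemma}

\begin{proof}
The cohomology sheaves of $\cP$ are invariant.
Let $\cS$ and $\cS'$ be the highest and lowest nonzero ones, placed in degrees $0$ and $-a$.
Applying Lemma~\ref{lem:invariant} to the truncation triangles of $\cP$ gives
\[
\mathcal H^{-a}\bigl(\cQ(\cP,\cP)\bigr)=\cQ(\cS,\cS').
\]
Since $\cQ(\cP,\cP)$ is the kernel of the identity, it suffices to show that $\cQ(\cS,\cS')\neq0$.

The complexes $\cQ(\cP,\cS)$ and $\cQ(\cP,\cS')$ are nonzero, because $\Phi_\cP$ is an equivalence.
Their supports are finite unions of translates of the diagonal.
Hence there are points $x$ and $x'$ such that the finite supports of $\Phi_\cP^{-1}(\cS_{x'})$ and $\Phi_\cP^{-1}(\cS'_x)$ meet.
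For these points \eqref{eq:fibre} is nonzero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:extension}}
Write $\Lambda=\Lambda(B)$ and $\Lambda'=\Lambda(B')$ with a common level $n$.
We replace $R$ by finite extensions when needed.
Let $\cP_F$ be the kernel of the given equivalence.

\emph{Step 1. The generic kernel is an invariant sheaf.}
Over $\overline F$, let $q$ and $q'$ be the isogenies of Proposition~\ref{prop:aut} for $B$ and $B'$.
Let $f$ be the isomorphism of their targets given by conjugation by $\cP_F$; see \S\ref{ss:olsson}.
Put $L=X\times\widehat X$ and $u=[n]$.
Since $n$ kills $\ker q'$, there is an isogeny $v:L_{\overline F}\to(Y\times\widehat Y)_{\overline F}$ with $q'v=fqu$.
We may assume that $v$ is defined over $F$, and it then extends to an isogeny over $R$.
Thus the operations $\Theta_l$ are defined for all points of the abelian scheme $L$.

Let $\lambda$ be the universal point of $L$.
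By construction, $\Theta_\lambda(\cP_F)$ is locally on $L_{\overline F}$ isomorphic to the constant family $\cP_F$.
By Lemma~\ref{lem:sheaf}, we may assume after a shift that $\cP_F$ is a sheaf.
It has only scalar endomorphisms.
So, after enlarging $F$, there are a line bundle $\mathcal N$ on $L_F$ and an isomorphism
\[
\theta:\Theta_\lambda(\cP_F)\otimes\mathcal N\xrightarrow{\ \sim\ }\cP_F\boxtimes\cO_{L_F}.
\]

\emph{Step 2. There is an invariant lattice.}
Extend $\mathcal N$ to a line bundle on $L$.
For $l\in L(R)$ we obtain $\theta_l:\Theta_l(\cP_F)\to\cP_F$, well defined up to $R^\times$.
In the universal case, the maps $\theta_l\circ\Theta_l(\theta_{l'})$ and $\theta_{l+l'}$ differ by a trivialization, over $F$, of a line bundle on $L\times_RL$.
The divisor of this trivialization is a multiple of the special fibre.
After rescaling $\theta$ by a power of the uniformizer $\varpi$, it is zero.
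The two maps then agree up to $R^\times$ for all $l,l'\in L(R)$.

Choose a coherent sub-bimodule $\cP_0\subset\cP_F$ on $X\times_RY$ with generic fibre $\cP_F$, and set
\[
\cP=\sum_{l\in L(R)}\theta_l\bigl(\Theta_l(\cP_0)\bigr).
\]
The map $\theta$ has bounded denominators, so $\cP\subset\varpi^{-j}\cP_0$ for some $j$.
Hence $\cP$ is coherent and flat over $R$, and $\theta_l(\Theta_l(\cP))=\cP$ for all $l$.
Since $L(R)\to L(k)$ is surjective, $\cP_k$ is an invariant sheaf.

\emph{Step 3. The special fibre is an equivalence.}
Let $\Phi:\Perf(X,\Lambda)\to\Perf(Y,\Lambda')$ have kernel $\cP$, and put $\Omega=\Phi_k^\dagger\Phi_k$.
By Lemma~\ref{lem:invariant}, the kernel $\cQ$ of $\Omega$ is a sheaf, finite and flat of some degree $d$ over the second factor.
So $\Omega$ sends a twisted vector bundle of rank $r$ to one of rank $dr$.

Euler characteristics are constant over $R$, and $\Phi_F$ is an equivalence.
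For $\cE,\cE'\in\Perf(X,\Lambda)$ this gives
\[
\chi(\cE_k,\Omega\cE'_k)
=\chi(\Phi_F\cE_F,\Phi_F\cE'_F)
=\chi(\cE_k,\cE'_k).
\]
Take $\cE=\Lambda\otimes\cO(-m)$ and $\cE'=\Lambda$, with $\cO(1)$ ample on $X$.
We see that $\Omega(\Lambda_k)$ and $\Lambda_k$ have the same Hilbert polynomial.
Hence $d=1$.
So $\cQ$ is a twisted line bundle on the graph of a translation, and $\Omega$ is an equivalence.

Let $\iota:\mathrm{id}\to\Omega$ be the unit of adjunction.
The map $\Omega\iota$ has a retraction, so $\iota$ has one as well.
On twisted vector bundles, $\iota$ is thus a split injection between bundles of the same rank, and hence an isomorphism.
These bundles generate the category, so $\Phi_k$ is fully faithful.
The target is indecomposable and its Serre functor is a shift.
Therefore $\Phi_k$ is an equivalence.

\emph{Step 4. Conclusion.}
The maps induced by $\Phi$ on morphism complexes are maps of perfect $R$-complexes which are quasi-isomorphisms modulo $\varpi$.
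So $\Phi$ is fully faithful.
Its image is admissible by Lemma~\ref{lem:smooth}.
An object of the right orthogonal has zero special fibre by Step~3, and hence is zero.\qed

\section{Twistor spaces}

\subsection{}
We pass from valuation rings to general bases.
The following lemma is used to glue local models.

\begin{lemma}\label{lem:morita}
Let $B$ be an $H$-simple algebra over a noetherian scheme $S$.
Let $M$ be an $H$-equivariant $B$-module which is locally free over $\cO_S$, of the same rank as $B$.
Then $\mathcal End_B(M)$ is an $H$-simple algebra of that rank.
\end{lemma}

\begin{proof}
On a geometric fibre, $B=\Ind_I^H\End W$, and $M$ is an equivariant sheaf on $H/I$.
Hence $M$ is induced from an $\End W$-module $W'\otimes W^\vee$, with $\dim W'=\dim W$.
It is projective over $B$, with endomorphism algebra $\Ind_I^H\End W'$.
By the fibrewise criterion, $M$ is locally projective over $B$.
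So $\mathcal End_B(M)$ is locally free and commutes with base change.
\end{proof}

\begin{proposition}\label{prop:alteration}
Let $Z$ be an integral noetherian separated scheme, and let $K$ be an algebraic closure of its function field.
Let $H$ be a finite locally free commutative group scheme over $Z$.
Then every $H_K$-simple algebra $B_K$ extends to an $H$-simple algebra over an alteration of $Z$.
\end{proposition}

\begin{proof}
Let $V$ be a valuation ring of $K$ with centre in an affine open $\Spec A_0\subset Z$.
By Proposition~\ref{prop:valuative} and openness, $B_K$ extends to an $H$-simple algebra over a finitely generated $A_0$-subalgebra of $V$.
The Riemann--Zariski space of $K$ over $Z$ is quasi-compact.
So there are finitely many such algebras $A_1,\dots,A_s$ such that every valuation ring with a centre on $Z$ contains one of them.

Choose a finite extension $K'$ of the function field which contains all $A_i$, and over which these models span the same form $B_{K'}$ of $B_K$.
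Choose an alteration $Z'\to Z$ with function field $K'$ which dominates a projective compactification of each $\Spec A_i$ over $Z$.
Every point of $Z'$ is the centre of a valuation ring of $K$, so the inverse images of the $\Spec A_i$ cover $Z'$.
On each of these open sets we have an $H$-simple subalgebra of the constant sheaf $B_{K'}$.

By induction on the number of open sets, it suffices to treat two such algebras $B_1$ and $B_2$, on $U_1$ and $U_2$, allowing further modifications of $Z'$.
Extend the coherent sheaf $B_1B_2\subset B_{K'}$ from $U_1\cap U_2$ to a coherent subsheaf $M_0\subset B_{K'}$ on $U_2$, and put
\[
M=\bigl(\cO(H^D)M_0\bigr)B_2.
\]
This is an $H$-stable right $B_2$-module, and it equals $B_1B_2$ on $U_1\cap U_2$.
After a projective modification of $Z'$, we may replace $M$ by its strict transform and assume that it is locally free.
It remains an $H$-stable right $B_2$-module, and a left $B_1$-module on the overlap.

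By Lemma~\ref{lem:morita}, the algebra $B_2'=\mathcal End_{B_2}(M)\subset B_{K'}$ is $H$-simple.
On the overlap, the map $B_1\to B_2'$ is injective on each fibre because $B_1$ is $H$-simple.
The ranks agree, so it is an isomorphism.
Thus $B_1$ and $B_2'$ glue.
\end{proof}

\begin{remark}
Together with Lemma~\ref{lem:brauer}, this shows that every Brauer class on the generic fibre of an abelian scheme over $Z$ extends to a smooth order after an alteration.
For example, $Z$ may be the spectrum of the ring of integers of a local or global field.
\end{remark}

\subsection{Proof of Theorem \ref{thm:twistor}}
Let $Z\subset\Lag_n(X)$ be an integral closed subscheme whose geometric generic point is admissible.
This point is $G(B_K)$ for an $X[n]$-simple algebra $B_K$.
By Proposition~\ref{prop:alteration}, it extends to an $X[n]$-simple algebra $B$ on an alteration $Z'\to Z$.
Every point $t$ of $Z'$ is the centre of a valuation ring of $K$, and the universal Lagrangian subgroup is flat.
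Proposition~\ref{prop:valuative} therefore shows that $G(B_{\bar t})$ is the image of $\bar t$ in $\Lag_n(X)$.
In particular, every point of $Z$ is admissible.

The admissible locus is also constructible.
Indeed, by \S\ref{ss:lagrangian} it is the image of the finite type scheme of pairs consisting of a subgroup scheme $I\subset X[n]$ and a homomorphism $I\to\PGL_{|I|}$.
Being stable under specialization, it is closed.
This proves (i).
For (ii), apply the construction above to each irreducible component of $\Tw_n(X)$, and take $\Lambda(B)$.

For (iii), the category determines the abelian variety $A=(\Aut^0_\cG)_{\mathrm{red}}$ by \S\ref{ss:olsson}.
By Proposition~\ref{prop:aut}, the group $G$ is, up to a sign, the kernel of a homomorphism $X\times\widehat X\to A$.
Since $G$ is killed by $n$, it is determined by the class of this homomorphism in the finite group $\Hom(X\times\widehat X,A)/n$.\qed

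\subsection{Proof of Theorem \ref{thm:supersingular}}
Put $c=g(g-1)/2$.
We use the following facts, in which $Y$ denotes a supersingular abelian variety of dimension $g$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The group $\Br(Y)$ is killed by a power $r$ of $p$.
The second flat cohomology sheaf of $\mu_r$ on $Y$ is represented by an algebraic group \cite{BO21}.
Its quotient $\mathbf U_Y$ by the finite group $\operatorname{NS}(Y)/r$ is connected of dimension $c$, and $\mathbf U_Y(k)=\Br(Y)$ \cite{Yan24}, \cite[Introduction and \S1]{GSY25}.
\item There is an isogeny $E^g\to Y$ of degree $p^c$ \cite{OO78}.
\item The irreducible components of the reduced Rapoport--Zink space of $E^g[p^\infty]$ are projective of dimension $c$.
The locus of quasi-isogenies of a given height is connected \cite{Vie08}.
\end{enumerate}

Let $I\subset E^g$ be a finite subgroup scheme of $p$-power order, and put $Y=E^g/I$.
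The alternating pairings on $I$ form an affine algebraic group.
The commutators form a subgroup $\Com(I)$, which is closed by Theorem~\ref{thm:twistor}(i).
We give it the reduced structure.
Taking Brauer classes defines a homomorphism
\begin{equation}\label{eq:com}
\Com(I)(k)\longrightarrow\Br(Y),
\end{equation}
whose kernel is finite by Theorem~\ref{thm:twistor}(iii).

Choose $r$ as in (a), divisible by $|I|$.
The scheme $\Hom(I,\PGL_r)_{\mathrm{red}}$ maps onto $\Com(I)$.
It also maps to $\mathbf U_Y$, by the boundary map of $1\to\mu_r\to\operatorname{SL}_r\to\PGL_r\to1$.
So the graph of \eqref{eq:com} is a constructible, and hence closed, subgroup of $\Com(I)\times\mathbf U_Y$.
It follows that $\dim\Com(I)\leq c$.
If \eqref{eq:com} is surjective, then $\Com(I)^0$ has dimension $c$ and already maps onto $\Br(Y)$, since $\mathbf U_Y$ is connected.

By (c), the scheme of subgroup schemes of $E^g[n]$ has dimension at most $c$ for every power $n$ of $p$.
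The scheme of pairs $(I,e)$ with $e\in\Com(I)$ maps bijectively to $\Tw_n(E^g)$.
Hence
\[
\dim\Tw_n(E^g)\leq2c.
\]

By (c), all subgroup schemes of order $p^c$ lie in a connected finite union $\mathcal N$ of irreducible components of the Rapoport--Zink space.
After composing with a fixed power of $p$, the scheme $\mathcal N$ parametrizes subgroup schemes $N\subset E^g$.
By (b), every $Y$ is one of the quotients $E^g/N$.
Also by (b), the map $[p^c]$ on $Y$ factors through $E^g$, and it acts on $\Br(Y)$ as $p^{2c}$.
So a single power $m$ of $p$ kills $\Br(Y)$ for all $Y$.

Put $I_N=[m^2]^{-1}(N)$, and choose $n$ so that $I_N\subset E^g[n]$ for all $N$.
For $Y=E^g/N$, we have $E^g/I_N\cong Y$ and $I_N/N=Y[m^2]$.
Thus \eqref{eq:com} is surjective for $I_N$ by Lemma~\ref{lem:brauer}.
The group $\Com(I_N)^0$ is connected, affine, and killed by a power of $p$.
It is therefore unipotent, and so is an affine space of dimension $c$.

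The union of the groups $\Com(I_N)^0$ over $N\in\mathcal N$ is constructible of dimension $2c$.
It is connected, because each of them meets the section $e=1$ over $\mathcal N$.
The connected component $\Tw^0$ containing its image has properties (i)--(iii).\qed

\begin{remark}
By Theorem~\ref{thm:supersingular}(iii), each pair $(Y,\beta)$ is joined to $(Y,0)$ by a complete rational curve in $\Tw^0$.
The derived isogenies of \cite{JLL26} thus become chains of twistor curves, joined at points with equivalent categories, as in the case of surfaces \cite{LZ26}.
We have constructed the family of categories only after an alteration, and we do not claim that it descends to $\Tw_n(X)$.
\end{remark}

\section{Examples of noncommutative reduction}

\subsection{}
Suppose that $R$ has mixed characteristic and contains a primitive $p$-th root of unity $\zeta$.
Let $X$ be the canonical lift of an ordinary abelian surface, so that $X[p]=\mu_p^2\times(\mathbb Z/p)^2$.
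Set
\[
B=R\langle a,b\rangle/(a^p-1,\ b^p-1,\ ab-\zeta ba).
\]
Let $\mu_p^2$ act by scaling $a$ and $b$, and let $(\mathbb Z/p)^2$ act trivially.
Then $B_F$ is a matrix algebra, while $B_k=\cO(\mu_p^2)$ is induced from the trivial representation of $(\mathbb Z/p)^2$.
For $\alpha=[\Lambda(B)_F]$, the reduction of $(X_F,\alpha)$ is therefore the untwisted surface $X'=X_k/(\mathbb Z/p)^2$, and $X'\to X_k$ is the relative Frobenius of $X'$.
By Theorem~\ref{thm:reduction}, the class $\alpha$ extends to $X$ over no finite extension of $R$.

\subsection{}\label{ex:line}
Let $X=E^2$ with $E$ supersingular, and let $I$ be the Frobenius kernel of $X$, so that $X[p]/I\cong\alpha_p^2$.
This quotient acts by translating $a$ and $b$ on the reduced Weyl algebra
\[
B=k[\hbar]\langle a,b\rangle/(a^p,\ b^p,\ ab-ba-\hbar).
\]
The fibres with $\hbar\neq0$ are matrix algebras, and the fibre at $\hbar=0$ is $\cO(\alpha_p^2)$.
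We obtain a nonconstant curve in $\Tw_p(X)$.
Its points with $\hbar\neq0$ are Brauer classes on $X$, and its point at $\hbar=0$ is the untwisted surface $X/I$.
This is the twistor line of $E^2$ near infinity, where $\Lambda(B)$ is a quantization of $X/I$ of the kind studied in \cite{BK08}.

\end{document}
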